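\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\merto}{\dashrightarrow}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[An Oka principle for meromorphic maps]{A bimeromorphically invariant Oka principle\\ for meromorphic maps}
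\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that maps from Stein spaces to a complex manifold $Y$ satisfy the Oka principle with meromorphic approximants if and only if $Y$ is a meromorphic image of a Euclidean space. Unlike the Oka property, this condition is a bimeromorphic invariant. For projective $Y$ it is equivalent to the existence of a dominating meromorphic spray, and to Runge's theorem for maps with points of indeterminacy. The proof adds a divisor at infinity to $Y\times\C^{n+2}$, $n=\dim Y$, in such a way that the result is an Oka manifold. The same construction characterizes the singular complex spaces for which Runge's theorem holds for maps meeting the regular locus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and notation}
A complex manifold is \emph{Oka} if holomorphic maps to it from neighborhoods of compact convex sets in $\C^m$ are uniform limits of entire maps. This implies the parametric Oka principle with approximation and interpolation for maps from Stein spaces \cite[Theorem 5.4.4]{F17}. The Oka property is not a birational invariant: Wu and Zhou \cite[Theorem 1.2, Corollary 1.4]{WZ26} constructed blow-ups of abelian varieties which are not even dominable. We look for the form of the Oka principle that survives modifications of the target, by allowing the approximants to be meromorphic.

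Kusakabe and Miyazaki \cite{KM26} proved meromorphic approximation theorems for algebraically elliptic projective targets. They also introduced rational ellipticity, a birational invariant lying between rationality and unirationality, and left two questions open. Is every unirational projective manifold rationally elliptic? Does a rational spray with empty exceptional set force algebraic ellipticity? The first is a weak form of a question of Gromov \cite{Gr89}. When the source is a Riemann surface, meromorphic maps are holomorphic, and the corresponding Oka-1 property \cite{AF25} is a bimeromorphic invariant of compact manifolds \cite[Corollary 3.2]{FL25}. For holomorphic maps in all dimensions, An, Du, Guo, Wang and Xie \cite{ADGWX} recently proved that a manifold which is dominable outside a small set is Oka. Their theorem is our main external input. Oka theory for singular targets was begun by L\"ark\"ang and L\'arusson \cite{LL16}, who showed that interpolation fails for most affine toric varieties. Approximation for normal affine toric varieties is studied in \cite{Uc26}. Our results characterize meromorphic approximation for arbitrary manifolds and holomorphic approximation for arbitrary irreducible spaces, and they answer the analytic counterparts of the two questions above.

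Complex spaces are reduced, Hausdorff and second countable, and domains are connected. The symbol $\Op K$ denotes some open neighborhood of $K$, and $\dist$ a distance function on the target. Meromorphic maps are taken in the sense of Remmert (\S\ref{sec:mero}), and $I(g)$ is the indeterminacy set of $g$. A meromorphic map is \emph{surjective} if its graph projects onto the target. A subset of an $n$-dimensional complex manifold is \emph{thin} if its $(2n-1)$-dimensional Hausdorff measure is zero.

Let $V$ be an irreducible complex space of dimension $n$, and $g\colon\Omega\merto V$ a meromorphic map from a domain in $\C^n$. We call $x\in\Omega$ a \emph{regular point} of $g$ if $x\notin I(g)$, $g(x)\in V_\reg$ and $dg_x$ is invertible. The space $V$ is \emph{meromorphically dominable at $y$} if $y$ is the image of a regular point of a meromorphic map $\C^n\merto V$. It is \emph{dominable at $y$} if the map can be chosen holomorphic.

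\subsection{Main theorems}

\begin{theorem}\label{thm:main}
For a connected complex manifold $Y$ of dimension $n\ge1$, the following conditions are equivalent.
\begin{enumerate}[(a)]
\item There is a surjective meromorphic map $\C^m\merto Y$ for some $m$.
\item $Y$ is meromorphically dominable at every point outside a thin set.
\item For all $m$ and every compact convex $K\subset\C^m$, every holomorphic map $\Op K\to Y$ is a uniform limit on $K$ of meromorphic maps $\C^m\merto Y$ which are holomorphic near $K$.
\item Let $X$ be a Stein space, $K\subset X$ a compact $\cO(X)$-convex set, $X_0\subset X$ a closed analytic subvariety and $(P,P_0)$ a finite CW pair. Let $f\colon P\times X\to Y$ be continuous. Assume that $f(p,\cdot)$ is holomorphic on $X_0$ and on a fixed neighborhood of $K$ for all $p\in P$, and on $X$ for $p\in P_0$. Then for every $\epsilon>0$ there is a continuous family of meromorphic maps $F\colon P\times X\merto Y$ \textup{(}\S\ref{sec:mero}\textup{)} such that
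\begin{itemize}
\item its polar set misses $(P\times(K\cup X_0))\cup(P_0\times X)$,
\item $\sup_{P\times K}\dist(F,f)<\epsilon$,
\item $F=f$ on $(P\times X_0)\cup(P_0\times X)$.
\end{itemize}
\item $Y\times\C^{n+2}$ is the complement of a closed complex hypersurface in an Oka manifold $M$, and the projection to $Y$ extends to a meromorphic map $M\merto Y$.
\end{enumerate}
\end{theorem}

We call such a manifold \emph{meromorphically Oka}. The essential implication is (b)$\Rightarrow$(e). The theorem of \cite{ADGWX} cannot be applied to $Y$, which need not be dominable at any point. We glue open pieces of the sources of the dominating maps to $Y\times\C^{n+2}$ at infinity, so that these maps become holomorphic, and apply it to the result (\S\ref{sec:gluing}).

\begin{corollary}\label{cor:invariance}
Let $Y\merto Y'$ be a surjective meromorphic map between connected complex manifolds of positive dimension. If $Y$ is meromorphically Oka, then so is $Y'$. In particular, the meromorphic Oka property is a bimeromorphic invariant.
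\end{corollary}

When the dominating maps are holomorphic, the construction applies to singular targets and yields holomorphic approximants.

\begin{theorem}\label{thm:singular}
For an irreducible complex space $V$ of dimension $n\ge1$, the following conditions are equivalent.
\begin{enumerate}[(a)]
\item $V$ is dominable at every point of $V_\reg$ outside a thin set.
\item Let $K\subset\C^m$ be compact and convex, and let $f$ be a holomorphic map from a connected neighborhood of $K$ to $V$ whose image meets $V_\reg$. Then $f$ is a uniform limit on $K$ of holomorphic maps $\C^m\to V$.
\item Every holomorphic map from a connected Stein manifold to $V$ whose image meets $V_\reg$ factors holomorphically through an Oka manifold.
\end{enumerate}
\end{theorem}

Condition (a) holds if the image of some holomorphic map $\C^m\to V$ contains a nonempty Zariski open set. Thus (b) holds for toric varieties, for quotients of linear representations of reductive groups, and for the variety of pairs of commuting matrices. It also holds for every space with an Oka resolution. The requirement that the image meet $V_\reg$ cannot be dropped (Example~\ref{ex:umbrella}).

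\begin{remark}
Holomorphic convexity in Theorem~\ref{thm:main}(d) cannot be relaxed to the weaker convexity used in \cite{KM26}. Elliptic curves are Oka, and they are counterexamples by \cite[Remark 6.2]{KM26}.
\end{remark}

\subsection{Meromorphic sprays and meromorphic ellipticity}
The following is the analytic version of \cite[Definition 1.5]{KM26}.

\begin{definition}
A \emph{meromorphic spray} on a connected complex manifold $Y$ is a meromorphic map $s\colon E\merto Y$ from a holomorphic vector bundle over $Y$ such that $0_y\notin I(s)$ and $s(0_y)=y$ for all $y$ in a dense open set. Its \emph{exceptional set} $Z(s)$ consists of the points $y$ for which $0_y\in I(s)$ or $ds_{0_y}(E_y)\ne T_yY$.
\end{definition}

For $Y\subset\PP^N$ let $C(Y)\subset\C^{N+1}$ be the affine cone and $\widehat Y:=C(Y)\setminus\{0\}$.

\begin{theorem}\label{thm:projective}
For a connected projective manifold $Y\subset\PP^N$ of positive dimension, the following conditions are equivalent.
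\begin{enumerate}[(a)]
\item $Y$ is meromorphically Oka.
\item $Y$ carries a meromorphic spray with $Z(s)\ne Y$.
\item $Y$ carries a meromorphic spray with $Z(s)=\emptyset$.
\item For all $m$ and every compact convex $K\subset\C^m$, every holomorphic map $\tilde f\colon\Op K\to C(Y)$ is a uniform limit on $K$ of holomorphic maps $\C^m\to C(Y)$.
\end{enumerate}
\end{theorem}

The map $\tilde f$ in (d) may have zeros. Hence (d) is Runge's theorem for meromorphic maps $[\tilde f]$ with points of indeterminacy in $K$. The spray in (c) also gives the exact condition for approximation on a general holomorphically convex set, in the form of \cite[Theorem 1.2(1)]{KM26}.

\begin{corollary}\label{cor:homotopy}
Let $Y$ be a meromorphically Oka projective manifold, $X$ a connected Stein manifold, $K\subset X$ a nonempty compact $\cO(X)$-convex set and $f\colon\Op K\to Y$ holomorphic. Then $f$ is a uniform limit on $K$ of meromorphic maps $X\merto Y$ holomorphic near $K$ if and only if it is homotopic to such a map through holomorphic maps on a neighborhood of $K$.
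\end{corollary}

By Theorems~\ref{thm:main} and~\ref{thm:projective}, every projective meromorphic image of $\C^m$ has a dominating meromorphic spray. So the first question of \cite{KM26} has a positive answer in the analytic category. The second has a negative answer there (Example~\ref{ex:WZ}). We do not settle the algebraic questions themselves.

\section{Preliminaries}

\subsection{Meromorphic maps and thin sets}\label{sec:mero}
A meromorphic map $g\colon X\merto V$ is given by its graph, a closed analytic subset $\Gamma\subset X\times V$ for which $\Gamma\to X$ is a proper modification. If $\varphi\colon V\merto V'$ is meromorphic and no irreducible component of $X\setminus I(g)$ is mapped into $I(\varphi)$, then $\varphi\circ g$ is meromorphic. If $X$ is a connected manifold and $Y\subset\PP^N$, then every meromorphic map $X\merto Y$ has the form $[\tilde g]$. Here $\tilde g$ is an $(N+1)$-tuple of sections of a line bundle on $X$, with common zero set $I(g)$.

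A \emph{continuous family of meromorphic maps} $F\colon P\times X\merto Y$ consists of a closed \emph{polar set} $S\subset P\times X$ and a continuous map $F$ on its complement. We require that each slice $S_p\subset X$ be analytic and nowhere dense, and that $F(p,\cdot)$ be holomorphic off $S_p$ and meromorphic on $X$.

A countable union of locally closed complex submanifolds of positive codimension is thin, and so is the product of a thin set with $\C^k$. The source of a holomorphic map decomposes into countably many manifolds on which the map has constant rank. Applying this to the critical set shows that the critical values of a holomorphic map between manifolds form a thin set.

\begin{lemma}\label{lem:sard}
Let $\varphi\colon X\merto Y$ be a surjective meromorphic map between connected complex manifolds. Then every $y\in Y$ outside a thin set is the image of a point $x\notin I(\varphi)$ at which $\varphi$ is a submersion.
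\end{lemma}

\begin{proof}
Let $q\colon\Gamma\to Y$ be the projection from the graph, and $A\subset\Gamma$ the part over $I(\varphi)$. Decompose $A$ into countably many manifolds on which $q$ has constant rank. The images of the pieces of rank $<\dim Y$, together with the critical values of $\varphi|_{X\setminus I(\varphi)}$, form a thin set $T$. Let $y\notin T$. Since $\dim A<\dim X$, the set $q^{-1}(y)\cap A$ is empty or has dimension $<\dim X-\dim Y$. The fiber $q^{-1}(y)$ is nonempty and has dimension at least $\dim X-\dim Y$. So it contains a point outside $A$, and this point is not critical.
\end{proof}

Suppose that $g\colon\C^m\merto V$ is holomorphic and submersive at a point $x$ with $g(x)\in V_\reg$. Restricting $g$ to a general affine $n$-plane through $x$ shows that $V$ is meromorphically dominable at $g(x)$, and dominable if $g$ is holomorphic.

\subsection{Results from Oka theory}

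\begin{theorem}[{\cite[Theorem 1.8, Proposition 2.2]{ADGWX}}]\label{thm:ADGWX}
A connected complex manifold of positive dimension which is dominable at every point outside a thin set is Oka. The thin set need not be closed.
\end{theorem}

\begin{theorem}[Forstneri\v c]\label{thm:oka}
\leavevmode
\begin{enumerate}[(1)]
\item Let $M$ be an Oka manifold, and let $f\colon P\times X\to M$ satisfy the hypotheses of Theorem~\ref{thm:main}\textup{(d)}. Then there is a continuous map $\Phi\colon P\times X\to M$ with holomorphic slices which equals $f$ on $(P\times X_0)\cup(P_0\times X)$ and is as close to $f$ on $P\times K$ as desired \cite[Theorem 5.4.4]{F17}.
\item Let $\cM\to X$ be a holomorphic submersion onto a Stein space, and $S\subset X$ a closed analytic subset. Assume that the restrictions over $S$ and over $X\setminus S$ are holomorphic fiber bundles with Oka fibers. Then for every continuous section and every $x_0\in X$ there is a holomorphic section with the same value at $x_0$ \cite[Theorem 1.1]{F10}.
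\item Every connected Oka manifold $M$ is the image of a holomorphic map $\C^{\dim M}\to M$ \cite[Theorem 1.1]{F17b}.
\end{enumerate}
\end{theorem}

\section{Adding a divisor at infinity}\label{sec:gluing}

In this section $V$ is an irreducible complex space of dimension $n\ge1$. The construction is in the spirit of N\'eron desingularization as used in Artin approximation \cite{Ar69}: a variation of a map is multiplied by a function which vanishes where the map degenerates.

\subsection{Separating the sheets}

\begin{lemma}\label{lem:separate}
Let $\Omega\subset\C^n$ be a Stein domain, $g\colon\Omega\merto V$ a meromorphic map and $x_0$ a regular point of $g$. Then there is $H\in\cO(\Omega\times\Omega)$ such that, with $\rho(x):=H(x,x)$:
\begin{enumerate}[(i)]
\item $\rho(x_0)\ne0$, and every point of $\{\rho\ne0\}$ is a regular point of $g$,
\item if $x\ne x'$ are regular points with $g(x)=g(x')$, then $H(x,x')=0$.
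\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph of $g$. The points of $\Gamma$ which lie over $I(g)$, lie over $V_\sing$, or belong to the support of $\Omega^1_{\Gamma/V}$ form an analytic set. Its image $T\subset\Omega$ is the set of nonregular points. It is analytic by the proper mapping theorem.

For the same reason, the image $\Sigma\subset\Omega\times\Omega$ of $\Gamma\times_V\Gamma$ is analytic. Near $(x_0,x_0)$ it coincides with the diagonal, because $g$ is holomorphic and injective near $x_0$. Hence the diagonal is an irreducible component of $\Sigma$, and the union $\Sigma'$ of the other components misses $(x_0,x_0)$. By Cartan's Theorem B there is $H\in\cO(\Omega\times\Omega)$ which vanishes on $\Sigma'\cup(T\times\Omega)$ and satisfies $H(x_0,x_0)=1$.
\end{proof}

\subsection{Gluing}

\begin{proposition}\label{prop:gluing}
Let $J\subset\N$. For $j\in J$ let $g_j\colon\Omega_j\merto V$ and $\rho_j\in\cO(\Omega_j)$ be as in Lemma~\ref{lem:separate}. Then there are a connected complex manifold $M$, a closed complex hypersurface $D\subset M$, possibly empty, a meromorphic map $\pi\colon M\merto V$ and holomorphic maps $G_j\colon\Omega_j\times\C^{n+2}\to M$ with the following properties.
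\begin{enumerate}[(i)]
\item $M\setminus D=V_\reg\times\C^{n+2}$, and $\pi$ is the projection on this set. If all the $g_j$ are holomorphic, then so is $\pi$.
\item If $\rho_j(x)\ne0$, then $G_j$ maps $\{x\}\times\C^{n+2}$ onto $\{g_j(x)\}\times\C^{n+2}$ and is locally biholomorphic at each point of $\{x\}\times\C^{n+2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $u=(a,b,c)\in\C^n\times\C\times\C$ and $M_0:=V_\reg\times\C^{n+2}$. For $\rho_j(x)\ne0$ put
\begin{equation}\label{eq:G}
G_j(x,u):=\Bigl(g_j(x),\ x+\rho_j(x)^2a,\ \frac1{\rho_j(x)}+b,\ j+\rho_j(x)c\Bigr)\in M_0.
\end{equation}
The point $x$ is regular, and for fixed $x$ the last three entries are an invertible affine function of $u$. Hence this map satisfies (ii).

\emph{Step 1: injectivity near $\{\rho_j=0\}$.} We omit the index $j$ in this step. Choose a continuous function $\epsilon\colon\Omega\to(0,1/4]$ such that, for every $x$, the ball $B(x,\epsilon(x))$ lies in $\Omega$ and the differential of $H(x,\cdot)$ has norm at most $1/(4\epsilon(x))$ on this ball. Near any point these conditions hold for all sufficiently small constants, so a partition of unity gives such a function. The open set
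\[
W:=\{(x,u)\in\Omega\times\C^{n+2}:\ |\rho(x)|\,(1+|u|)<\epsilon(x)\}
\]
contains $D':=\{\rho=0\}\times\C^{n+2}$. We claim that $G$ is injective on $W\setminus D'$.

Let $(x,u),(x',u')\in W\setminus D'$ have the same image. By symmetry we may assume that $|\rho(x')|\epsilon(x')\le|\rho(x)|\epsilon(x)$. The second entry of \eqref{eq:G} gives
\[
|x-x'|\le|\rho(x)|^2|a|+|\rho(x')|^2|a'|\le2|\rho(x)|\,\epsilon(x)<\epsilon(x).
\]
By the choice of $\epsilon$ we get $|H(x,x')-\rho(x)|\le|\rho(x)|/2$, so $H(x,x')\ne0$. The first entry gives $g(x)=g(x')$. Lemma~\ref{lem:separate}(ii) now implies $x=x'$, and then $u=u'$.

\emph{Step 2: the manifold.} Write $W_j$ and $D_j$ for the sets $W$ and $D'$ of Step 1. Each $G_j$ is an open embedding of $W_j\setminus D_j$ into $M_0$. On its image the last coordinate differs from $j$ by less than $1/4$, so these images are pairwise disjoint. Let $M$ be obtained by gluing all the $W_j$ to $M_0$ along these embeddings. Then $M_0$ and the $W_j$ form a countable open cover of $M$, and $M\setminus M_0$ is the disjoint union $D$ of the $D_j$.

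We check that $M$ is Hausdorff. By \eqref{eq:G}, the last two coordinates of $M_0$ extend to continuous maps $z\colon M\to\PP^1$ and $t\colon M\to\C$, with $z^{-1}(\infty)=D$ and $t=j$ on $D_j$. Thus $z$ separates points of $D$ from points of $M_0$, and $t$ separates points of different $D_j$. Any other pair of points lies in one of the Hausdorff open sets $M_0$ and $W_j$. Hence $M$ is a complex manifold and $D$ is a closed hypersurface. The open set $M_0$ is connected and dense, so $M$ is connected.

\emph{Step 3: the maps.} The inclusion $W_j\subset M$ agrees with \eqref{eq:G} on $W_j\setminus D_j$. It therefore extends $G_j$ holomorphically to $\Omega_j\times\C^{n+2}$. On $W_j\setminus D_j$ the projection $M_0\to V$ is $(x,u)\mapsto g_j(x)$. This formula extends it meromorphically to $W_j$, and holomorphically if $g_j$ is holomorphic.
\end{proof}

\subsection{The Oka property}

\begin{theorem}\label{thm:envelope}
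\leavevmode
\begin{enumerate}[(1)]
\item Let $V$ be meromorphically dominable at every point of $V_\reg$ outside a thin set. Then $V_\reg\times\C^{n+2}$ is the complement of a closed hypersurface in a connected Oka manifold $M$, and the projection extends to a meromorphic map $\pi\colon M\merto V$.
\item If $V$ is dominable at every point of $V_\reg$ outside a thin set, then $\pi$ can be chosen holomorphic. Let moreover $\gamma\colon\Omega\to V$ be a holomorphic map from a Stein domain in $\C^n$ which has a regular point. Then we can also arrange that $\gamma=\pi\circ\hat\gamma$ for a holomorphic map $\hat\gamma\colon\Omega\to M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T\subset V_\reg$ be the thin set. For each $y\in V_\reg\setminus T$, Lemma~\ref{lem:separate} gives a pair $(g,\rho)$ on $\Omega=\C^n$ such that the open set $g(\{\rho\ne0\})$ contains $y$. Countably many of these open sets cover $V_\reg\setminus T$. Apply Proposition~\ref{prop:gluing} to the corresponding pairs. The maps $G_j$ are defined on $\C^{2n+2}$, and $\dim M=2n+2$. By property (ii), $M$ is dominable at every point outside the thin set $D\cup(T\times\C^{n+2})$. Hence $M$ is Oka by Theorem~\ref{thm:ADGWX}. This proves (1).

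For (2) choose the $g_j$ holomorphic, and add $\gamma$ to the family as one more member $g_k$. The argument that $M$ is Oka is unaffected, and $\pi$ is holomorphic. Put $\hat\gamma(x):=G_k(x,0)$. Then $\pi\circ\hat\gamma=\gamma$ on the dense set $\{\rho_k\ne0\}$, hence on $\Omega$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
(a)$\Rightarrow$(b) follows from Lemma~\ref{lem:sard} and the observation after it. (b)$\Rightarrow$(e) is Theorem~\ref{thm:envelope}(1). In the next two implications let $D\subset M$ and $\pi$ be as in (e). Then $M$ is connected and $I(\pi)\subset D$.

(e)$\Rightarrow$(a). Compose $\pi$ with the surjection of Theorem~\ref{thm:oka}(3).

(e)$\Rightarrow$(d). After adding a discrete set of points to $X_0$, we may assume that $X_0$ meets every irreducible component of $X$. Apply Theorem~\ref{thm:oka}(1) to
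\[
(f,0)\colon P\times X\to Y\times\C^{n+2}\subset M,
\]
and let $\Phi$ be the resulting map. The closed set $S:=\Phi^{-1}(D)$ misses $P\times X_0$ and $P_0\times X$. It misses $P\times K$ if the approximation is close enough. Each slice $S_p$ is analytic and contains no irreducible component of $X$, so it is nowhere dense. Hence $F:=\pi\circ\Phi$ is a continuous family of meromorphic maps with polar set $S$, and it has the required properties.

(d)$\Rightarrow$(c). A holomorphic map defined near a compact convex set agrees, near that set, with a continuous map on $\C^m$.

(c)$\Rightarrow$(b). Given $y\in Y$, let $f$ be a biholomorphism from a neighborhood of the closed unit ball of $\C^n$ onto a neighborhood of $y$, with $f(0)=y$. A sufficiently close approximation of $f$ takes the value $y$ at a regular point. So $Y$ is meromorphically dominable at every point.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:singular}}

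\begin{proof}
(a)$\Rightarrow$(c). Let $f\colon U\to V$ be as in (c). Embed $U$ as a closed submanifold of some $\C^m$. It is a holomorphic retract of a Stein domain in $\C^m$, by the theorems of Docquier--Grauert and Siu \cite[Chapter 3]{F17}. Composing $f$ with the retraction, we may assume that $U$ itself is a Stein domain in $\C^m$. Choose $x_0$ with $f(x_0)\in V_\reg$.

\emph{Step 1: thickening $f$.} The graph of $f$ has a Stein neighborhood in $U\times V$ \cite{Si76}. On this neighborhood, the vector fields (derivations) which annihilate the coordinates of $U$ form a coherent sheaf. By Cartan's Theorem A there are $n$ such fields whose values at $(x_0,f(x_0))$ are a basis of $T_{f(x_0)}V$. They have holomorphic local flows: locally, a derivation extends to an ambient vector field which preserves the ideal of the space. Composing these flows for times $v_1,\dots,v_n$, starting from $(x,f(x))$, gives a holomorphic map
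\[
\gamma\colon\Omega\to\C^m\times V,\qquad\gamma(x,0)=(x,f(x)),
\]
on a neighborhood $\Omega$ of $U\times\{0\}$ in $U\times\C^n$. By \cite{Si76} we may take $\Omega$ to be a Stein domain. The point $(x_0,0)$ is a regular point of $\gamma$.

\emph{Step 2: lifting.} The irreducible space $\C^m\times V$ also satisfies (a). Theorem~\ref{thm:envelope}(2) gives an Oka manifold $M$ and holomorphic maps $\pi\colon M\to\C^m\times V$ and $\hat\gamma\colon\Omega\to M$ with $\pi\circ\hat\gamma=\gamma$. Then $f=(\pr_V\circ\pi)\circ\hat\gamma(\cdot,0)$.

(c)$\Rightarrow$(b). Restrict $f$ to an open convex neighborhood of $K$. By the identity theorem its image still meets $V_\reg$. Factor it through an Oka manifold, and approximate the first factor by entire maps.

(b)$\Rightarrow$(a) is proved as (c)$\Rightarrow$(b) in Theorem~\ref{thm:main}.
\end{proof}

\begin{example}\label{ex:umbrella}
Put $h(x,u):=x^4+u^4-1$ and $V:=\{z^2=u\,h(x,u)^2\}\subset\C^3$. This surface is the image of $\C^2$ under $(x,y)\mapsto(x,y^2,y\,h(x,y^2))$, so it satisfies Theorem~\ref{thm:singular}(a). Consider the map $f(t):=((1-t^4)^{1/4},t,0)$ on $|t|\le1/2$, which takes values in $V_\sing$. Suppose that an entire map $(x,u,z)\colon\C\to V$ is close to $f$. Then $u$ has a simple zero. Comparing orders of vanishing in $z^2=u\,h(x,u)^2$ forces $h(x,u)\equiv0$. Since the Fermat quartic has genus three, $u$ is constant, a contradiction.
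\end{example}

\section{Meromorphic sprays}

Throughout this section $Y\subset\PP^N$ is a connected projective manifold of dimension $n\ge1$, and $C:=C(Y)$. We describe sprays by equivariant maps on $C$, following the conic lifts of \cite[Definition 3.2]{KM26}. The idea of contracting the zero section of a negative bundle in order to apply an Oka principle comes from \cite{FL26}.

\subsection{The affine cone}

\begin{lemma}\label{lem:cone}
If $Y$ is meromorphically Oka, then $C$ is dominable at every point of $\widehat Y$.
\end{lemma}

\begin{proof}
By the proof of Theorem~\ref{thm:main}, every $y\in Y$ is the image of a regular point $x$ of some $g\colon\C^n\merto Y$. Line bundles on $\C^n$ are trivial, so $g=[\tilde g]$ with $\tilde g\colon\C^n\to C$ holomorphic and $\tilde g(x)\ne0$. The map $(x',t)\mapsto t\tilde g(x')$ dominates $C$ at every point of $\C^*\tilde g(x)$.
\end{proof}

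\subsection{Existence of conic maps}
A \emph{conic map of weight $m=(m_1,\dots,m_r)\in\N^r$} is a continuous map $R\colon C\times\C^r\to C$, holomorphic on $\widehat Y\times\C^r$, such that
\begin{equation}\label{eq:conic}
R(w,0)=w,\qquad R(\lambda w,\lambda^{-m_1}\zeta_1,\dots,\lambda^{-m_r}\zeta_r)=\lambda R(w,\zeta)\quad(\lambda\in\C^*).
\end{equation}
Its components are holomorphic sections of the pullback of $\cO_Y(1)$ to the total space of $E:=\bigoplus_i\cO_Y(-m_i)$. Hence $s:=[R]\colon E\merto Y$ is a meromorphic spray. It is holomorphic on the open neighborhood $E^\circ$ of the zero section where $R\ne0$.

\begin{proposition}\label{prop:conic}
If $Y$ is meromorphically Oka, then there is a conic map $R$ such that the vectors $\partial_{\zeta_i}R(w,0)$ span $T_w\widehat Y$ for every $w\in\widehat Y$. In particular $Z([R])=\emptyset$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cone} and Theorem~\ref{thm:envelope}(2), there are an Oka manifold $M$ and a holomorphic map $\pi\colon M\to C$ with the following property: $M$ contains $\widehat Y\times\C^k$, $k=n+3$, as an open set on which $\pi$ is the projection. Fix $y_0\in Y$. In Steps 1--3 we construct conic maps with $r=1$ whose derivatives span over a neighborhood of $y_0$.

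\emph{Step 1: coordinates.} By Bertini's theorem we can choose linear coordinates such that $w_0\ne0$ at $y_0$, the map $e(w):=(w_0,\dots,w_n)$ has no zeros on $\widehat Y$, and the induced finite map $Y\to\PP^n$ is unbranched over the image of $y_0$. Put $\|w\|:=|e(w)|$, which is comparable to $|w|$ on $C$. Choose a homogeneous polynomial $\sigma(w_0,\dots,w_n)$ of some degree $d$ which is divisible by $w_0$ and vanishes on the branch locus, but not at $y_0$. Then $e\colon C\to\C^{n+1}$ is an unbranched covering over $\{\sigma\ne0\}$.

By homogeneity there is $c>0$ such that, whenever $\sigma(z)\neq0$, the polynomial $\sigma$ has no zeros on the ball with center $z$ and radius $c|\sigma(z)|/|z|^{d-1}$. For $w\in C$ with $\sigma(w)\ne0$ and $|v|<c|\sigma(w)|/\|w\|^{d-1}$, lift the segment from $e(w)$ to $e(w)+v$, starting at $w$. Let $\Theta(w,v)\in\widehat Y$ be the endpoint. The map $\Theta$ is holomorphic, and
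\[
e(\Theta(w,v))=e(w)+v,\qquad\Theta(\lambda w,\lambda v)=\lambda\Theta(w,v).
\]

\emph{Step 2: a stratified bundle.} Put $m:=2d$ and $X:=\{\zeta w^{\otimes m}:w\in C,\ \zeta\in\C\}$. This is the affine cone over the $m$-th Veronese image of $Y$, hence a Stein space. For $x=\zeta w^{\otimes m}$ put
\[
\tau(x):=\zeta\sigma(w)^2,\qquad\nu(x):=|\zeta|\,\|w\|^m.
\]
Then $\tau$ is holomorphic and $\nu$ is continuous on $X$. Let $S:=\{\tau=0\}$, and define the holomorphic map $g\colon X\setminus S\to\widehat Y$ by $g(x):=w/w_0$. The open set
\[
W:=\{(x,v,u)\in X\times\C^{n+1}\times\C^k:\ \nu(x)\,|\tau(x)|\,|v|^2<c^2\}
\]
contains $S\times\C^{n+1}\times\C^k$ and $X\times\{0\}$.

Let $(x,v,u)\in W$ with $x\notin S$, and put $\beta:=|\sigma(w)|/\|w\|^d$. Then $|\tau(x)|=\nu(x)\beta^2$ and $\|g(x)\|\ge1$, so
\[
|\tau(x)v|<c\beta\le c\beta\|g(x)\|=c\,|\sigma(g(x))|/\|g(x)\|^{d-1}.
\]
Thus
\[
\Psi(x,v,u):=\bigl(x,\ \Theta(g(x),\tau(x)v),\ u\bigr)\in(X\setminus S)\times\widehat Y\times\C^k
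\]
is defined. Since $v$ is recovered from $e\circ\Theta$, the map $\Psi$ is an open embedding of the part of $W$ over $X\setminus S$ into $(X\setminus S)\times M$. Glue $W$ to $(X\setminus S)\times M$ along $\Psi$, and call the result $\cM$. It is Hausdorff, because any two points over the same point of $X$ lie in one of the two open pieces. The projection $\cM\to X$ is a holomorphic submersion. Over $X\setminus S$ it is the trivial bundle with fiber $M$, and over $S$ it is the trivial bundle with fiber $\C^{n+1+k}$.

\emph{Step 3: a conic map of rank one.} Fix $v_0\in\C^{n+1}$. Let $\chi\colon X\to[0,1]$ be continuous, with $\chi(0)=1$ and support in $\{\nu|\tau||v_0|^2<c^2\}$. Then $x\mapsto(x,\chi(x)v_0,0)\in W$ is a continuous section of $\cM$. Theorem~\ref{thm:oka}(2) gives a holomorphic section $\phi$ with $\phi(0)=(0,v_0,0)$. On $X\setminus S$ write $\phi(x)=(x,\psi(x))$ with $\psi(x)\in M$. On the open neighborhood $U:=\phi^{-1}(W)$ of $S$ write $\phi(x)=(x,v(x),u(x))$.

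For $(w,\zeta)\in\widehat Y\times\C$ with $\zeta\sigma(w)\ne0$ put
\[
R(w,\zeta):=w_0\,\pi\bigl(\psi(\zeta w^{\otimes m})\bigr)\in C.
\]
This map is holomorphic and equivariant as in \eqref{eq:conic}. If $x=\zeta w^{\otimes m}\in U\setminus S$, then
\begin{equation}\label{eq:R}
R(w,\zeta)=\Theta\bigl(w,\ w_0\zeta\sigma(w)^2v(x)\bigr),
\end{equation}
so $\|R(w,\zeta)\|\le\|w\|+|w_0\tau(x)v(x)|$. Hence $R$ is locally bounded near $\{\zeta\sigma(w)=0\}$. By Riemann's extension theorem it extends holomorphically to $\widehat Y\times\C$, with values in the closed set $C$. For $\sigma(w)\ne0$, formula \eqref{eq:R} gives
\[
R(w,0)=w,\qquad e\bigl(\partial_\zeta R(w,0)\bigr)=w_0\sigma(w)^2v_0.
\]
The first identity then holds on all of $\widehat Y$ by continuity. Finally, $R(w,\zeta)=\|w\|\,R(w/\|w\|,\|w\|^m\zeta)$, so setting $R(0,\zeta):=0$ extends $R$ continuously to $C\times\C$. Thus $R$ is a conic map of weight $m$. As $v_0$ runs through a basis of $\C^{n+1}$, the vectors $\partial_\zeta R(w,0)$ span $T_w\widehat Y$ whenever $\sigma(w)\ne0$.

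\emph{Step 4: composition.} Since $Y$ is compact, there are finitely many conic maps $R_1,\dots,R_r$ of rank one whose derivatives span $T_w\widehat Y$ for every $w$. Put $R^{(0)}(w):=w$ and
\[
R^{(i)}(w,\zeta_1,\dots,\zeta_i):=R_i\bigl(R^{(i-1)}(w,\zeta_1,\dots,\zeta_{i-1}),\zeta_i\bigr).
\]
These maps are continuous and satisfy \eqref{eq:conic}. By induction, $R^{(i)}$ is holomorphic on the connected manifold $\widehat Y\times\C^i$ outside the proper analytic subset $\{R^{(i-1)}=0\}$. By Riemann's extension theorem it is holomorphic on all of $\widehat Y\times\C^i$. The conic map $R:=R^{(r)}$ satisfies $\partial_{\zeta_i}R(w,0)=\partial_\zeta R_i(w,0)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:projective} and Corollary~\ref{cor:homotopy}}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
(a)$\Rightarrow$(c) is Proposition~\ref{prop:conic}, and (c)$\Rightarrow$(b) is trivial.

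(b)$\Rightarrow$(a). The set $A:=\{y:0_y\in I(s)\}$ is a proper analytic subset of $Y$, and $Z(s)\setminus A$ is a proper analytic subset of the connected manifold $Y\setminus A$. So $Z(s)$ is thin. For $y\notin Z(s)$, the restriction $s|_{E_y}$ is meromorphic and submersive at $0_y$. Hence Theorem~\ref{thm:main}(b) holds.

(a)$\Rightarrow$(d). We may assume that $\Op K$ is connected and $\tilde f\not\equiv0$. Then the image of $\tilde f$ meets $C_\reg$, and Lemma~\ref{lem:cone} and Theorem~\ref{thm:singular} apply.

(d)$\Rightarrow$(a). A holomorphic map to $Y$ from an open convex set lifts to $\widehat Y$. Approximating the lift gives Theorem~\ref{thm:main}(c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:homotopy}]
We use Gromov's method of lifting to a spray \cite{Gr89}, with substitution into a conic map as in \cite{KM26}. Let $R$ be as in Proposition~\ref{prop:conic}, and $s=[R]\colon E\merto Y$.

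\emph{Step 1: local inverses.} Let $U\subset X$ be a Stein open set, $h\colon U\to Y$ holomorphic and $K'\subset U$ compact. We claim that there is $\delta(h)>0$ with the following property. Let $h_0,h_1$ be holomorphic maps on an open set $U'\subset K'$, both within distance $\delta(h)$ of $h$. Then $h_1=s\circ\xi$ for a holomorphic section $\xi$ of $h_0^*E$ such that $t\xi$ takes values in $E^\circ$ for all $t\in[0,1]$.

Indeed, let $N\subset U\times Y$ be a Stein neighborhood of the graph of $h$. Choose a holomorphic subbundle $E'\subset\pr_Y^*E|_N$ complementary to the kernel of the fiber derivative of $s$ along the zero section. The map $(x,y,\xi)\mapsto(x,y,s(\xi))$ is injective on the zero section of $E'$ and locally biholomorphic along it. So it maps a fiberwise convex neighborhood of the zero section, contained in $E^\circ$, biholomorphically onto a neighborhood of $\{(x,y,y):(x,y)\in N\}$. The claim follows from the compactness of $K'$.

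\emph{Step 2: necessity.} Apply Step 1 to $h=f$, with $K'$ a compact neighborhood of $K$. If $F$ is close enough to $f$ on $K$, then $f=s\circ\xi$ near $K$ for a section $\xi$ of $F^*E$. The required homotopy is $s\circ(t\xi)$.

\emph{Step 3: sufficiency.} Let $f_t$ be a homotopy of holomorphic maps on a Stein neighborhood $U$ of $K$, where $f_1=f$ and $f_0$ extends meromorphically to $X$. Let $K'\subset U$ be a compact $\cO(X)$-convex neighborhood of $K$. By compactness there are $0=t_0<\dots<t_l=1$ such that, for each $j$, both $f_{t_j}$ and $f_{t_{j+1}}$ are within $\delta(f_t)/2$ of $f_t$ on $K'$ for some $t$. Choose compact $\cO(X)$-convex sets $K'=K_0\supset\dots\supset K_l\supset K$, each $K_{j+1}$ contained in the interior of $K_j$. We show by induction that $f_{t_j}$ can be approximated on $K_j$. For $j=0$ this is the hypothesis.

Let $F=[\widetilde F]$ be a close approximation of $f_{t_j}$ on $K_j$, where $\widetilde F$ is a tuple of sections of a line bundle $L$ on $X$ without common zeros on $K_j$. By Step 1, $f_{t_{j+1}}=s\circ\xi$ on the interior of $K_j$, for a section $\xi$ of $F^*E=\bigoplus_iL^{-m_i}$. By the Oka--Weil theorem, $\xi$ can be approximated on $K_{j+1}$ by a global section $\eta$ of $\bigoplus_iL^{-m_i}$. By \eqref{eq:conic}, the expression $R(\widetilde F,\eta)$, computed in any local frame of $L$, defines a tuple of continuous sections of $L$. They are holomorphic off $\{\widetilde F=0\}$, hence on $X$. If $\eta$ is close to $\xi$, they have no common zero on $K_{j+1}$, and $[R(\widetilde F,\eta)]$ approximates $f_{t_{j+1}}$ there.
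\end{proof}

\section{Meromorphic approximation and birational geometry}

\begin{proof}[Proof of Corollary~\ref{cor:invariance}]
Let $\varphi\colon Y\merto Y'$ be the given map. By Lemma~\ref{lem:sard}, every $y'\in Y'$ outside a thin set is the image of a point $y\notin I(\varphi)$ at which $\varphi$ is a submersion. By the proof of Theorem~\ref{thm:main}, $y$ is the image of a regular point $x$ of some $g\colon\C^{\dim Y}\merto Y$. The composition $\varphi\circ g$ is meromorphic, and it is submersive at $x$. So $Y'$ satisfies Theorem~\ref{thm:main}(b).
\end{proof}

\begin{example}\label{ex:WZ}
For every $n\ge1000$, Wu and Zhou \cite[Theorem 1.2]{WZ26} constructed a projective $n$-fold $Y$, birational to an abelian variety, such that no holomorphic map $\C^n\to Y$ has rank $n$ at any point. In particular $Y$ is neither Oka nor elliptic. By Corollary~\ref{cor:invariance} it is meromorphically Oka. Hence it satisfies all the conditions of Theorems~\ref{thm:main} and~\ref{thm:projective}, and it carries a meromorphic spray with $Z(s)=\emptyset$. Thus such a spray does not imply ellipticity, and the approximants in Theorem~\ref{thm:main}(c) cannot in general be chosen holomorphic.
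\end{example}

The image of a dominant rational map contains a Zariski open set, whereas the image of a dominant transcendental map need not be dense. We do not know whether a compact manifold which is meromorphically dominable at a single point is meromorphically Oka.

\end{document}
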